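\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\mi}{\preccurlyeq}

\begin{document}

\title{An end degree for minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite graphs, ends, end degrees, ubiquity, better-quasi-ordering}
\subjclass[2020]{05C63, 05C83}

\begin{abstract}
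For isolated ends of locally finite graphs, we extend Halin's theorem on end degrees from rays to arbitrary connected minors.
It follows that Andreae's Ubiquity Conjecture holds in every locally finite host graph whose thick ends are isolated.
We also show that the case of a single non-isolated thick end would imply that the finite graphs are better-quasi-ordered.
Finally, we prove that all trees are ubiquitous as minors, which answers a question of Bowler et al., and that the edge-disjoint version of the conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Halin~\cite{Halin}, an end of a graph that contains $n$ disjoint rays for every $n\in\mathbb N$ contains infinitely many.
This is why the degree of an end can be defined as a maximum.
Hamann and Heuer~\cite{HH} proved the same for ends of digraphs and asked whether it remains true for a configuration other than a single ray.

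For undirected graphs, the central problem of this kind is due to Andreae~\cite{A02}.
Call $H$ \emph{ubiquitous in} $G$ if $G$ contains infinitely many disjoint $H$-minors provided that it contains $n$ of them for every $n$.
Call $H$ \emph{ubiquitous} if this holds for every host graph $G$.
The \emph{Ubiquity Conjecture} says that every connected locally finite graph is ubiquitous.
Building on work of Andreae~\cite{A13}, Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen~\cite{U2,U3} proved it for several classes, including graphs of finite tree-width, graphs without linear ends and connected minors of the half-grid.
Carmesin~\cite{C} showed that connectedness is necessary, even in locally finite hosts with one end.

\medskip

The positive results just mentioned all restrict $H$.
In this paper $H$ is arbitrary and we restrict the host instead.
An end $\omega$ of $G$ is \emph{isolated} if, for some finite $X\subseteq V(G)$, the rays in some component of $G-X$ all belong to $\omega$, and this component is infinite.
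It is \emph{thick} if it contains infinitely many disjoint rays.
An \emph{$H$-minor at $\omega$} is a connected subgraph that has $H$ as a minor and contains a ray from $\omega$.
Our main result says that the number of disjoint $H$-minors at an isolated end is a maximum.
For $H=K_1$ this number is the usual degree.

\begin{thm}\label{thm:main}
Let $\omega$ be an isolated end of a locally finite graph and let $H$ be a connected graph.
If there are $n$ disjoint $H$-minors at $\omega$ for every $n\in\mathbb N$, then there are infinitely many.
\end{thm}

This settles the Ubiquity Conjecture for a large class of hosts, including all locally finite graphs with finitely many ends.
The proof also shows that Carmesin's example needs its finite component.

\begin{thm}\label{thm:hosts}
Let $G$ be a locally finite graph.
\begin{enumerate}[label={\rm(\roman*)}]
\item If all thick ends of $G$ are isolated, then every connected graph is ubiquitous in $G$.
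\item If $G$ is connected and has one end, then every graph without finite components is ubiquitous in $G$.
\end{enumerate}
\end{thm}

We do not settle the conjecture for all hosts.
However, we show that the next case is at least as hard as a well-known problem that the Graph Minor Theorem left open: whether the finite graphs are better-quasi-ordered by the minor relation, see~\cite{G,P}.
The relevance of this problem to ubiquity is discussed in~\cite{U3}.

\begin{thm}\label{thm:example}
Suppose that the finite graphs are not better-quasi-ordered by the minor relation.
Then there are connected locally finite graphs $H$ and $G$ such that $G$ has countably many ends, exactly one of them thick, and $H$ is not ubiquitous in $G$.
\end{thm}

In particular, the Ubiquity Conjecture implies that the finite graphs are better-quasi-ordered.

Our treatment of rays follows Bowler et al.~\cite{U1,U2,U3}.
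Linkages, ray graphs, pebble moves and the idea of preparing all reroutings in advance are theirs, and Lemma~\ref{lem:lines} is a version of their classification of thick ends.
That a thick end looks planar in the absence of an infinite clique minor is familiar from~\cite{DT}.
The additional step here is to dismantle a given minor near the end into small pieces and to rebuild it, one piece at a time, from spare parts supplied by the other minors.
The idea of making different families of copies incompatible, used for Theorem~\ref{thm:example}, goes back to Lake~\cite{L} and Andreae~\cite{A02}.

The paper is organised as follows.
Section~\ref{sec:prelim} lists the results we use.
In Section~\ref{sec:bundles} we study finite families of rays, and in Section~\ref{sec:flat} the parts of the graph between them.
Theorems~\ref{thm:main} and~\ref{thm:hosts} are proved in Section~\ref{sec:degree}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.
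In Section~\ref{sec:edge} we answer a question from~\cite{U2} about uncountable trees and disprove the edge-disjoint version of the conjecture.

\section{Preliminaries}\label{sec:prelim}

Our terminology is that of~\cite{D}.
We write $H\mi G$ if $H$ is a minor of $G$ and call the family of branch sets a \emph{model}.
For connected $H$, an \emph{$H$-minor} in $G$ is a connected subgraph $K$ with $H\mi K$.
Recall that a model of a $2$-connected graph restricts to a model in a single block.
Likewise, a model of a finite $3$-connected graph in a graph pasted together along edges restricts to a model in one of the parts.

We need two standard forms of Menger's theorem.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If there are more than $j$ disjoint $A$--$B$ paths, then for any $j$ disjoint $A$--$B$ paths there are $j+1$ such paths whose ends in $B$ include theirs.
\item\label{M2} In a locally finite graph, the maximum number of disjoint rays starting in a finite set $T$ equals the minimum size of a vertex set meeting all rays that start in $T$.
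\end{enumerate}

In a well-quasi-order, every decreasing sequence of down-closed sets is eventually constant, and all but finitely many terms of any sequence lie below infinitely many terms.
For graphs with sequences of distinct roots $t_1,\ldots,t_k$ and $t'_1,\ldots,t'_k$, a \emph{rooted minor} is a model in which the branch set of $t_i$ contains $t_i'$ for all $i$.

\begin{thm}[Robertson and Seymour~\cite{RS20,RS23}]\label{thm:GM}
For every $k$, the finite graphs with $k$ roots are well-quasi-ordered by the rooted minor relation.
\end{thm}

We use the Two Paths Theorem~\cite{S,T} in the following form, see~\cite{RS9}.

\begin{thm}\label{thm:2paths}
Let $s,s',t,t'$ be distinct vertices of a finite graph $F$ that has no two disjoint paths from $s$ to $t'$ and from $s'$ to $t$.
Then $E(F)$ has a partition with the following properties.
Among the vertices incident with any one class, at most three lie in $\{s,s',t,t'\}$ or are incident with another class.
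The bipartite graph joining each class to these vertices is planar.
\end{thm}

\section{Bundles of rays}\label{sec:bundles}

Until the proof of Theorem~\ref{thm:seq}, let $G$ be a connected locally finite graph with exactly one end.
We assume that this end is thick and that $K_{\aleph_0}\not\mi G$.

A \emph{bundle} is a finite tuple of disjoint rays.
Subtuples keep their order unless stated otherwise.
Bundles $(R_1,\ldots,R_n)$ and $(R'_1,\ldots,R'_n)$ \emph{agree on} a set $X$ if each $R_i$ shares with $R'_i$ an initial segment containing all their vertices in $X$.
We write $\cR\sim\cS$ if, for every finite $X$, some bundle agrees with $\cR$ on $X$ and has the same tails as $\cS$, in the same order.
Such a bundle is a \emph{rerouting} of $\cR$ onto $\cS$.
This relation depends only on tails and passes to corresponding subtuples, in any order.

\begin{lemma}\label{lem:equiv}
The relation $\sim$ is an equivalence relation, and the following hold for every bundle $\cR$.
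\begin{enumerate}[label={\rm(\roman*)}]
\item\label{eq:link} $\cR$ is equivalent to some reordering of any bundle of the same length.
\item\label{eq:stable} There is a finite set $X$ such that every bundle agreeing with $\cR$ on $X$ is equivalent to $\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reroutings can be concatenated, so $\sim$ is transitive.
For every finite $X$ we can reroute $\cR$ onto some reordering of a given bundle by Menger's theorem, see \cite[Lemma~4.3]{U1}.
As there are finitely many reorderings, \ref{eq:link} follows.
If $\cR\sim\cS$, then $\cS\sim\cR^\pi$ for some permutation $\pi$.
Thus $\cR\sim\cR^\pi$, and iterating this gives $\cR^\pi\sim\cR$.
Hence $\cS\sim\cR$.

For~\ref{eq:stable}, choose $X$ to witness $\cR\not\sim\cR^\pi$ for all $\pi$ for which this holds.
If $\cR'$ agrees with $\cR$ on $X$ and $\cR'\sim\cR^\pi$, then the choice of $X$ gives $\cR\sim\cR^\pi\sim\cR'$.
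\end{proof}

In the \emph{ray graph} of a bundle, two rays are adjacent if they are joined by infinitely many disjoint paths that avoid its other rays.
This graph is connected.
Deleting a ray from the bundle makes its neighbours pairwise adjacent.
If $R$ and $R'$ are adjacent, then any tuple from the bundle that contains $R$ but not $R'$ is equivalent to the tuple with $R'$ in place of $R$.
We call this a \emph{move}.

A \emph{line} is a bundle whose consecutive rays are adjacent.
Subtuples of a line are lines, and those of equal length are equivalent by moves.
By Halin's grid theorem~\cite{Halin}, there are disjoint rays $W_1,W_2,\ldots$ such that every $(W_1,\ldots,W_n)$ is a line.
A bundle is \emph{straight} if it is equivalent to some $(W_1,\ldots,W_n)$.
Subtuples of straight bundles are straight, and every bundle has a straight reordering.

We shall build minors step by step.
A \emph{state} consists of a finite set of \emph{used} vertices and a straight bundle of \emph{wires}, whose first vertices are their only used vertices.
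By rerouting the wires onto suitable rays $W_i$, we can perform each of the following operations without touching used vertices or changing the order of the wires.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Discard a wire.
\item\label{O2} Join two consecutive wires by a new path.
\item\label{O3} Insert, at any position, any number of consecutive new wires that start in a common new finite connected subgraph.
\end{enumerate}
After each operation we declare the new material and suitable initial segments of the wires to be used, so that we have a state again.

\begin{lemma}\label{lem:swap}
There is $d\geq1$ such that swapping the two middle rays of a straight bundle of length $2d$ yields a bundle that is not straight.
\end{lemma}

\begin{proof}
Otherwise, passing to subtuples, we may swap any two consecutive rays of any straight bundle.
So all bundles are straight and we may reorder the wires of a state freely.
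Inserting infinitely many wires one by one and joining every two of them gives a $K_{\aleph_0}$ minor.
\end{proof}

We fix this $d$.
Note that no bundle of length $2d$ is equivalent to all its reorderings.

\begin{lemma}\label{lem:lines}
There is $c\geq d$ such that the following hold for every bundle $\cR$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{l:bare} A ray that has at least $c$ rays on either side on some path in the ray graph has degree $2$ in the ray graph.
\item\label{l:chord} If $\cR$ is straight, then a ray with at least $c$ rays on either side in $\cR$ has no neighbours other than its predecessor and its successor.
\item\label{l:long} We can turn $\cR$ into a straight line by deleting at most $c$ rays and reordering.
\item\label{l:trim} If $\cR$ is a line with a straight subtuple of length $c$, then deleting $c$ rays from each end of $\cR$ leaves a straight bundle.
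\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove each statement for some constant.
We prove~\ref{l:bare} for $c_1:=8d^2$.
Suppose that a ray $R$ as in~\ref{l:bare} has a third neighbour $R'$.
If $R'$ lies on the path at distance more than $4d^2$ from $R$, cut the path just before $R'$.
If it lies on the path and is closer, shortcut the path along the edge $RR'$.
In all cases we obtain a path with at least $4d^2$ rays on either side of $R$, and a neighbour of $R$ off this path.
Compare the order of the path with a straight order.
By the Erd\H os--Szekeres theorem, some subtuple of length $2d$ of the path is straight or is the reverse of a straight bundle.
Hence so are all such subtuples.
Using the extra neighbour as a siding, we can swap the two middle rays of one of them by moves.
This contradicts Lemma~\ref{lem:swap}.

Next, let $\cR\sim\cS$.
Reroute $\cR$ alternately onto $\cS$ and onto $\cR$, further and further out.
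Each time, keep clear one new connecting path for every edge of the respective ray graph.
The limit is a bundle whose ray graph contains those of $\cR$ and $\cS$, viewed as graphs on the index set.
By Lemma~\ref{lem:equiv}\,\ref{eq:stable} we may assume that it is equivalent to $\cR$.
Taking $\cS=(W_1,\ldots,W_n)$, we see that~\ref{l:chord} follows from~\ref{l:bare}.
We also obtain the following.
\begin{itemize}
\item[$(*)$] If we delete $c_1$ rays from each end of a line, then the remainder or its reverse is straight.
\end{itemize}
Indeed, we may now assume that the ray graph also has a Hamilton path $P$ whose order is straight.
The remaining rays have degree $2$ by~\ref{l:bare}.
So either they form a subpath of $P$, or the ends of $P$ are two consecutive ones among them.
In the latter case they form a proper arc of a Hamilton cycle containing $P$, and we can move them around this cycle onto a subpath of $P$.
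This proves $(*)$.

If a ray had $2d+1$ neighbours, then moves would make all orderings of $2d$ of them equivalent.
So ray graphs have maximum degree at most $2d$.
By~\ref{l:bare} and maximality, every vertex outside a longest path is within distance $2c_1$ of an end of that path.
Thus a longest path misses only boundedly many rays, and~\ref{l:long} follows from $(*)$.

If the reverse of every straight bundle is straight, then~\ref{l:trim} follows from $(*)$.
Otherwise choose $c\geq c_1$ such that straight bundles of length $c$ do not have a straight reverse.
All subtuples of length at most $c$ of the line in~\ref{l:trim} are straight, so $(*)$ implies~\ref{l:trim} again.
\end{proof}

We fix this $c$.
Let $\cL=(\ldots,L_{-1},L_0,L_1,\ldots)$ be a line, whose rays we call \emph{lanes}.
A finite set $X$ is \emph{admissible} if it meets each lane in a non-empty initial segment, and meets every path between two non-adjacent lanes that avoids the other lanes.
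Every finite set lies in an admissible one.
Let $a\leq b$ be such that there are at least $2c$ lanes before $L_a$ and after $L_b$.
The \emph{zone} $Z[a,b]$ is the subgraph of $G-X$ induced by the lanes $L_a,\ldots,L_b$ and all components of $G-X-\bigcup\cL$ with a neighbour on one of them.
By Lemma~\ref{lem:lines}\,\ref{l:bare}, each of these components has neighbours on at most two lanes, which are consecutive.
So $L_{a-1}\cup L_{b+1}$ separates $Z[a,b]$ from the rest of $G-X$, and a path in a zone between two lanes meets all lanes in between.
Moreover, $Z[a,b]$ and $Z[a',b']$ are disjoint if $a'\geq b+2$.

\begin{lemma}\label{lem:subst}
Every bundle $\cQ$ in $Z[a,b]$ has an ordering such that replacing $L_a,\ldots,L_b$ with $\cQ$ yields a line.
Furthermore, $Z[a,b]$ has exactly one end.
\end{lemma}

\begin{proof}
In the new bundle, the rays of $\cQ$ are adjacent only to each other and to $L_{a-1}$ and $L_{b+1}$.
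These two lanes are joined in the ray graph by a path with inner vertices in $\cQ$, and the remaining consecutive lanes are still adjacent.
So we obtain a path from the first lane to the last.
Its vertices from $L_{a-1}$ to $L_{b+1}$ have degree $2$ by Lemma~\ref{lem:lines}\,\ref{l:bare}.
As the ray graph is connected, the path contains all of $\cQ$.

A ray in $Z[a,b]$ either meets some lane infinitely often or has a tail that avoids them all.
In the latter case, apply the first part to this tail together with $L_a,\ldots,L_b$.
Almost all of the paths joining consecutive ones of these rays lie in $Z[a,b]$.
\end{proof}

Such replacements in zones $Z[a,b]$ and $Z[a',b']$ with $a'\geq b+2$ do not interfere with each other, so they can be made simultaneously.

\section{Flat zones}\label{sec:flat}

Let $\cL$ be a straight line with at least $2c+10$ lanes on either side of $L_0$, and let $X$ be admissible.
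Put $Z:=Z[-9,9]$.
We first show that $Z$ is planar up to separations of order at most $3$.

\begin{lemma}\label{lem:cells}
If $X$ is large enough, then $Z$ is an edge-disjoint union of finite connected subgraphs, called \emph{cells}, with the following properties.
Each cell has at most three \emph{nodes}, that is, vertices shared with other cells.
Each cell contains a tree whose leaves are precisely its nodes (a single vertex if there is only one node).
The union $\Pi$ of these trees is planar.
\end{lemma}

\begin{proof}
Consider the straight bundle formed by $L_{-9}$, $L_9$ and the $d-1$ next lanes on either outer side.
By Lemma~\ref{lem:swap} we can enlarge $X$ such that no bundle agreeing with it on $X$ has the tails of $L_{-9}$ and $L_9$ swapped and the other tails unchanged.
Let $s$ and $s'$ be the first vertices of $L_{-9}$ and $L_9$ outside $X$.
Exhaust $Z$ by finite subgraphs $F_1\subseteq F_2\subseteq\cdots$ that meet these two lanes in non-trivial paths $sL_{-9}t_n$ and $s'L_9t'_n$.
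By the choice of $X$, Theorem~\ref{thm:2paths} applies to each $F_n$.
No class of the resulting partition contains edges of both $L_{-9}$ and $L_9$, since it would have two of its at most three distinguished vertices on each.

Pass to a subsequence along which the relation of lying in a common class converges for every pair of edges.
In the limit partition of $E(Z)$, each class shares at most three vertices with other classes, and no class has edges on both lanes.
The bipartite incidence graph is planar, as all its finite subgraphs are.
Since $Z$ has one end, an infinite class would contain tails of both lanes.
So all classes are finite.

Consider a class, its set $S$ of shared vertices, and its $S$-bridges.
If some bridge attaches to all of $S$, then the class is connected and contains a tree as required.
Otherwise, split the class by grouping its bridges according to their sets of attachments, which have size at most $2$.
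The new classes contain the required trees and the incidence graph stays planar.
Finally, $\Pi$ arises from the incidence graph by deleting leaves and by subdividing or suppressing edges.
\end{proof}

Two disjoint paths between nodes cannot both use edges of the same cell.
Hence disjoint paths and rays in $Z$ whose end vertices are nodes can be rerouted into $\Pi$ within the cells they use.
In particular, $\Pi$ has one end.

Let $\Sigma$ be the union of the cells that meet $Z[-1,1]$, and let $\Pi_\Sigma$ be the union of their trees.
Both graphs are connected and have one end, and $\Pi_\Sigma$ contains three disjoint rays.
A lane that meets a cell contains one of its nodes.
So every cell meets at most three lanes, and thus $\Sigma\subseteq Z[-4,4]$.
For the same reason, rerouting $L_{-9},L_{-8}$ and $L_9$ into $\Pi$ gives disjoint rays $A,A'\subseteq Z[-9,-6]$ and $A''\subseteq Z[6,9]$.
We name $A,A'$ in the order given by Lemma~\ref{lem:subst}.

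Fix a drawing of $\Pi$ in the sphere.
Let a bundle in $\Pi$ be given, and let $W$ be a finite connected subgraph of $\Pi$ meeting all its rays.
The tails of these rays lie in a common face of $W$, so they leave $W$ in a cyclic order.
This \emph{clockwise order} does not change when $W$ is enlarged, and so it depends only on the tails.
We orient the sphere such that $A,A',A''$ are in clockwise order.

\begin{lemma}\label{lem:order}
Let $\cQ$ be a bundle in $\Pi_\Sigma$, ordered such that replacing $L_{-4},\ldots,L_4$ with $\cQ$ yields a line.
Then $(A',\cQ)$ is in clockwise order.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:subst}, replacing $L_{-9},\ldots,L_9$ with $(A,A',\cQ,A'')$ yields a line.
By Lemma~\ref{lem:lines}\,\ref{l:bare}, these rays induce a path in its ray graph.
Their ray graph in $\Pi$ is a connected spanning subgraph of this path, so it is the same path.
Two rays that are adjacent in $\Pi$ are consecutive in the clockwise order.
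Indeed, a distant connecting path would otherwise close up, through $W$, to a cycle separating two other tails.
So the clockwise order is $(A,A',\cQ,A'')$ or its reverse, and the choice of orientation excludes the reverse.
\end{proof}

For a union $U$ of cells of $\Sigma$, let $\partial U$ be the set of vertices it shares with the other cells of $\Sigma$.
The function $|\partial U|$ is submodular.
We now group the cells so that every group can be reached from the end.

\begin{lemma}\label{lem:pieces}
The cells of $\Sigma$ can be partitioned into finite connected unions, called \emph{pieces}, such that the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every piece $P$ satisfies $|\partial P|\leq3$, with equality only if $P$ is a cell.
\item\label{p:rays} For every finite $X'\subseteq V(G)$ and all but finitely many pieces $P$, there are $|\partial P|$ disjoint rays in $\Pi_\Sigma-X'$ that start in $\partial P$ and are otherwise disjoint from $P$.
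\end{enumerate}
\end{lemma}

\begin{proof}
Given a finite set $X'$, fix three disjoint rays in $\Pi_\Sigma-X'$.
Choose disjoint finite connected subgraphs $F_1,F_2,F_3$ of $\Pi_\Sigma-X'$ such that each meets all three rays and separates $X'$ from the end in $\Pi_\Sigma$.
This is possible since $\Pi_\Sigma$ has one end.

First let $X'$ be the vertex set of a cell, and let $U$ be a finite connected union of cells containing it, with $|\partial U|\leq2$.
If $U$ met all $F_i$, then one of them would lie in $U-\partial U$, and all three rays would meet $\partial U$.
Hence there are only finitely many such $U$.

So every finite union with one boundary vertex lies in a maximal one.
By submodularity, no two maximal ones share a cell.
Remove them all to obtain $\Sigma'$.
Relative to $\Sigma'$, every non-empty finite union of cells has at least two boundary vertices.
Those with exactly two are therefore connected and lie in maximal ones, which again share no cell.
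Add to each of these maximal unions the removed parts attached at its non-boundary vertices.
The pieces are the resulting unions, the remaining removed parts and the remaining cells of $\Sigma'$.

No piece $P$ lies in a finite union of cells with smaller boundary.
Apply~\ref{M2} in the graph on the nodes of $\Sigma$ in which two nodes are adjacent if they lie in a common cell.
This gives $|\partial P|$ disjoint rays in $\Pi_\Sigma$ starting in $\partial P$.

Now let $X'$ be arbitrary.
All but finitely many pieces $P$ avoid $X'$ and are separated from it in $\Pi_\Sigma$ by each $F_i$.
For such a piece, let $Y$ be any set of fewer than $|\partial P|$ vertices.
Some ray from $\partial P$ avoids $Y$.
If it meets $X'$, then it first meets some $F_i$ that avoids $Y$.
We can then divert it through $F_i$ onto one of the three fixed rays that avoids $Y$.
So $Y$ does not meet all rays from $\partial P$ in $\Pi_\Sigma-X'$, and~\ref{M2} gives $|\partial P|$ disjoint ones.
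As they occupy all of $\partial P$, they are otherwise disjoint from $P$.
\end{proof}

We regard every piece $P$ as a graph rooted at $\partial P$.
If there are three roots, we list them in clockwise order around the centre of its tree.
A finite graph with roots $t_1,\ldots,t_k$ is \emph{available} if the following operation is possible in every state and at every position.
\begin{enumerate}[label=(O4)]
\item\label{O4} Insert a new finite model of the graph together with $k$ consecutive new wires, the $i$-th of which starts in the branch set of $t_i$.
\end{enumerate}

\begin{lemma}\label{lem:available}
There is $p\geq 2c+10$ such that, whenever $\cL$ has at least $p$ lanes on either side of $L_0$, all but finitely many of its pieces are available.
\end{lemma}

\begin{proof}
For $p\geq2c+10$, let $\cJ_p$ be the set of rooted graphs that are rooted minors of infinitely many pieces obtained from a single straight line with at least $p$ lanes on either side of $L_0$.
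Here we allow all choices of $X$, cells and pieces.
These sets are down-closed and decreasing.
By Theorem~\ref{thm:GM} there is $p$ with $\cJ_p=\cJ_{p'}$ for all $p'\geq p$.
By the same theorem, all but finitely many pieces of a line as in the statement lie in $\cJ_p$.
It remains to show that every $P\in\cJ_p$ is available.

Consider a state with $r$ wires.
Take a line witnessing $P\in\cJ_{p'}$ with $p'\geq r+2c+10$.
Reroute the wires before the given position onto lanes among $L_{-4-r},\ldots,L_{-5}$, and the others onto lanes among $L_5,\ldots,L_{4+r}$.
Let $X'$ consist of the used vertices and the finitely many vertices of the rerouted wires outside those lanes.
Choose a piece $P'$ that has $P$ as a rooted minor, avoids $X'$ and has rays as in Lemma~\ref{lem:pieces}\,\ref{p:rays}.
Then $P'$ and these rays lie in $Z[-4,4]-X'$, so they avoid the wires.
Insert the rays at the given position, ordered as in Lemma~\ref{lem:subst}.
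The result is straight by Lemma~\ref{lem:lines}\,\ref{l:trim}.
By Lemma~\ref{lem:order}, the new wires are in the required order up to a cyclic shift.

To correct the shift, first insert two nested pairs of wires by~\ref{O3}, and carry out the above inside them.
Joining the first new wire to its left neighbour and discarding both lets it reappear after the last new wire.
We do this as often as needed and discard the unused pairs.
\end{proof}

We fix this $p$.
A \emph{programme} is an infinite sequence of operations \ref{O1}--\ref{O4} on a block of consecutive wires.
A graph $B$ with roots $t_1,\ldots,t_k$ is \emph{constructible} if there is a programme for a block of $k$ wires with the following property.
However it is carried out, and whatever is done to other wires in between, the material of this block contains in the limit a model of $B$ in which the branch set of $t_i$ contains the first vertex of the $i$-th wire.

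\begin{proposition}\label{prop:zone}
Let $\cL$ be a straight line with at least $p$ lanes on either side of $L_0$.
Let $X$ be admissible and let $X'$ be finite.
Then there are a constructible graph $B\subseteq Z[-4,4]-X'$ with roots $t_1,\ldots,t_k$ and disjoint rays $Q_1,\ldots,Q_k$ in $B$ such that the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{z:line} Each $Q_i$ starts at $t_i$, and replacing $L_{-4},\ldots,L_4$ with $Q_1,\ldots,Q_k$ yields a line.
\item\label{z:edges} The graph $B$ contains all but finitely many edges of $Z[-1,1]$, including all those that are incident with a vertex of $B$ other than a root.
\end{enumerate}
\end{proposition}

\begin{proof}
Since zones have one end, enlarging $X$ removes only finitely many vertices from them.
Adding these vertices and their neighbours to $X'$, we may assume that Lemma~\ref{lem:cells} applies.
Let $L$ be a ray in $\Pi$ that meets $\Sigma$ precisely in its first vertex and shares a tail with $A'$.
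Let $U_0$ be a finite connected union of pieces that contains this first vertex, all unavailable pieces and all pieces meeting $X'$.
Let $U_1$ be the union of all pieces meeting $U_0$.
Among the finite unions of pieces containing $U_1$, choose $U$ with $\partial U=\{t_1,\ldots,t_k\}$ as small as possible.
Let $B$ be the union of the other pieces.
Then~\ref{z:edges} holds.

Apply~\ref{M2} in the graph on the roots of pieces in which two are adjacent if they belong to a common piece.
We obtain $k$ disjoint rays in $\Pi_\Sigma$ that start in $\partial U_1$, avoid $U_0$ and leave $U$ for good at $t_1,\ldots,t_k$.
Let $Q_i$ be the tail starting at $t_i$.
By Lemma~\ref{lem:subst} we can choose the numbering such that~\ref{z:line} holds.
The initial segments of these rays, together with $\Pi\cap U_1$, contain a tree $W$ that includes the first vertex of $L$ and has $t_1,\ldots,t_k$ as leaves.
By Lemma~\ref{lem:order}, the rays $L,Q_1,\ldots,Q_k$ leave $W$ in clockwise order.

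It remains to find a programme.
Let $\Theta\subseteq\Pi$ consist of $W$, $L$ and, for each piece $P$ of $B$, a tree in $\Pi\cap P$ whose leaves are the roots of $P$.
As $\Pi$ has one end, every finite connected subgraph of $\Theta$ has all but finitely many vertices of $\Theta$ in one face.
Hence $\Theta$ is an increasing union of finite connected subgraphs each of which has the rest of $\Theta$ in a single face.
Drawing these one after the other in nested discs, we obtain a drawing of $\Theta$ in the plane without accumulation points and with the same clockwise order at every vertex.

Contract $W-\{t_1,\ldots,t_k\}$ to a vertex $o$.
Replace the tree of each piece with a single vertex adjacent to its roots.
Apart from $L$, we now have a drawing of the incidence graph $I$ of the pieces of $B$ and their roots, with the extra vertex $o$ joined to $t_1,\ldots,t_k$.
We may assume that $o$ is the origin and that $L$ runs along a half-line.
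We may also assume that at each vertex all edges initially move away from the origin, and that those at a piece appear in the order of its roots.
Finally, we may assume that the edges are in general position with respect to the circles around the origin.

Now let such a circle grow.
Cut it open at $L$ and read it clockwise.
We keep one wire for each of its intersection points with $I$, in the same order.
Initially these are the $k$ given wires, for the edges $ot_1,\ldots,ot_k$.
When the circle passes a piece, we use~\ref{O4}.
When it passes a root, or a local minimum of the distance from $o$ on an edge, we use~\ref{O3}.
At a local maximum we join the two wires concerned and discard them.
Every edge of $I$ is completed after finitely many steps, and is then realised by a path between the objects representing its ends.
Contracting these paths identifies the copies of each root in the models of the pieces.
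This gives the required model of $B$.
\end{proof}

\section{End degree}\label{sec:degree}

In this section we show how to start a new minor while others are still under construction.
We need the following variant of \cite[Lemma~4.4]{U1}.

\begin{lemma}\label{lem:strong}
Let $\cL$ be a bundle of $N$ rays, each meeting the finite set $X$ in a non-empty initial segment.
Let $K_1,\ldots,K_n$, with $n\geq2N$, be disjoint infinite connected subgraphs that avoid $X$ and its neighbours.
Then some bundle that agrees with $\cL$ on $X$ meets at most $N$ of the $K_i$.
\end{lemma}

\begin{proof}
Let $S$ consist of the first vertices outside $X$ on the rays of $\cL$.
Suppose that we have $j<N$ disjoint rays in $G-X$ that meet $S$ precisely in their first vertices and together meet at most $j$ of the $K_i$.
Let $U$ be the union of the $K_i$ that they miss.
As $U$ contains $N$ disjoint rays, Lemma~\ref{lem:equiv}\,\ref{eq:link} gives $N$ disjoint $S$--$U$ paths in $G-X$.
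On each of our $j$ rays choose a vertex beyond all these paths, and delete the tail after it.
By~\ref{M1}, there are $j+1$ disjoint paths from $S$ that end in the chosen vertices and in one vertex of $U$, and that otherwise avoid $U$.
Extend $j$ of them by the deleted tails, and the last one by a ray in the $K_i$ in which it ends.
These $j+1$ rays meet at most $j+1$ of the $K_i$.
The lemma follows by induction.
\end{proof}

Call a set of infinite connected subgraphs of $G$ \emph{rich} if it has $n$ disjoint members for every $n$.

\begin{lemma}\label{lem:start}
Let $\cK$ be rich and let a state be given.
Then there are $K\in\cK$, a finite graph $K_0\subseteq K$ and disjoint constructible graphs $B,B'\subseteq G$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $K\subseteq K_0\cup B\cup B'$, the graph $K_0$ meets $B\cup B'$ only in roots, and none of these graphs contains a used vertex.
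\item We can pass to a state in which $K_0$ and the roots are used and whose wires are, in this order, a block starting at the roots of $B$, a rerouting of the old wires and a block starting at the roots of $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cR$ be the bundle of the $r$ old wires.
Put
\[
N:=(2d+1)(r+2p+1)+c+2p+2,
\]
and let $\cL$ consist of tails of $W_1,\ldots,W_N$ without used vertices.
For every tuple of $r$ rays from $\cL$, in any order, that is equivalent to $\cR$, fix a rerouting of $\cR$ onto it that agrees with $\cR$ on the used vertices.
Let $X_1$ be a finite set that contains the used vertices and all these reroutings up to and including the first vertices of their final tails.
We choose $X_1$ to meet each ray of $\cL$ in a non-empty initial segment and to satisfy Lemma~\ref{lem:equiv}\,\ref{eq:stable} for all tuples from $\cL$.

By Lemma~\ref{lem:strong}, there are a bundle $\cL'$ agreeing with $\cL$ on $X_1$ and disjoint graphs $K_1,\ldots,K_n\in\cK$ that avoid $X_1$ and $\cL'$, where $n>c+2p+2$.

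\begin{claim}\label{cl:cont}
There is a finite set $Y$ such that, for rays $S_i\subseteq K_i$, the equivalence class of $(\cL',S_1,\ldots,S_n)$ depends only on the components of the graphs $K_i-Y$ that contain tails of the $S_i$.
\end{claim}

\begin{claimproof}
Suppose not, and exhaust $V(G)$ by finite sets $Y_1\subseteq Y_2\subseteq\cdots$.
By K\"onig's lemma there are components $C_i^t$ of $K_i-Y_t$, nested for each $i$, such that for every $t$ two inequivalent choices have their tails in $C_1^t,\ldots,C_n^t$.
Let $S_i\subseteq K_i$ be a ray with a tail in every $C_i^t$.
Let $Y'$ be given by Lemma~\ref{lem:equiv}\,\ref{eq:stable} for $(\cL',S_1,\ldots,S_n)$.
For large $t$, every ray in $C_i^t$ shares a tail with a ray in $K_i$ that agrees with $S_i$ on $Y'$.
So all choices with tails in these components are equivalent, a contradiction.
\end{claimproof}

Choose a ray in each infinite component of each $K_i-Y$.
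We call these rays \emph{representatives} and say that $K_i$ \emph{owns} those in $K_i$.
Each ray of $\cL'$ owns itself.
Apply Lemma~\ref{lem:lines}\,\ref{l:long} to all these rays, and discard the at most $c$ owners of a deleted ray together with all their rays.
This leaves a straight line $\cV$.

The \emph{left fence} consists of the first rays of the first $p+1$ owners to appear in $\cV$.
The \emph{right fence} is defined in the same way from the other side, using other owners.
Let $K$ be one of the remaining $K_i$ that owns no fence ray.
Delete from $\cV$ all rays except the fences, the rays of $\cL'$ and the representatives of $K$.
All rays of $\cV$ outside the fences now lie between the fences.

\begin{claim}\label{cl:run}
At most $2d$ rays of $\cL'$ are next to a representative of $K$ in $\cV$.
\end{claim}

\begin{claimproof}
Suppose that there are $2d+1$ such rays.
As $K$ is connected, any two of them are joined by a path in $G-X_1$ that avoids the others.
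Take a tuple of $2d$ of them, and divert one of its rays along such a path onto the omitted ray.
The old and the new bundle agree with the same tuple from $\cL$ on $X_1$, so they are equivalent.
Such diversions produce all reorderings of the tuple, contrary to Lemma~\ref{lem:swap}.
\end{claimproof}

By Claim~\ref{cl:run} and the choice of $N$, some $r+2p$ rays of $\cL'$ are consecutive in $\cV$ and lie between the fences.
Let $\cF$ be the straight line formed by the left fence, these rays and the right fence.
Every representative of $K$ lies in one of the two gaps between these three parts.
The rays of $\cF$ have distinct owners other than $K$.
So by Claim~\ref{cl:cont}, every ray $S\subseteq K$ can be inserted into one of the two gaps to give a straight bundle.
By Lemma~\ref{lem:lines}\,\ref{l:chord}, the ray $S$ is then adjacent to one of the two rays bounding this gap.

Let $X$ be admissible for $\cF$.
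We use two indexings of $\cF$, in which $L_0$ is the last ray of the left fence or the first ray of the right fence, respectively.
Since $K$ avoids $\cF$, we have just shown that each infinite component of $K-X$ lies in one of the two corresponding zones $Z[-1,1]$.
Let $X'$ consist of $X$, $X_1$, the finite components of $K-X$ and all neighbours of these.
Proposition~\ref{prop:zone}, applied to the two indexings, gives disjoint constructible graphs $B,B'$ and bundles $\cQ,\cQ'$.
Obtain $K_0$ from $K$ by deleting the edges of $B\cup B'$ and its vertices other than the roots.
By Proposition~\ref{prop:zone}\,\ref{z:edges} and the choice of $X'$, the graph $K_0$ is finite and $K\subseteq K_0\cup B\cup B'$.

Let $\cS$ consist of the $r$ middle rays of $\cF$.
These avoid $K$, $B$ and $B'$.
Substituting $\cQ$ and $\cQ'$ into $\cF$ gives a line, so $(\cQ,\cS,\cQ')$ is straight by Lemma~\ref{lem:lines}\,\ref{l:trim}.
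Moreover, $\cS$ agrees on $X_1$ with a tuple from $\cL$, which is therefore straight and equivalent to $\cR$.
Follow the rerouting of $\cR$ fixed for this tuple through $X_1$, and continue along $\cS$.
Together with $\cQ$ and $\cQ'$, this gives the required wires.
\end{proof}

We now drop the standing assumptions on $G$.

\begin{thm}\label{thm:seq}
Let $G$ be a connected locally finite graph with one end, and let $\cK_1,\cK_2,\ldots$ be rich sets of infinite connected subgraphs of $G$.
Then there are $K_i\in\cK_i$ such that the disjoint union of $K_1,K_2,\ldots$ is a minor of $G$.
\end{thm}

\begin{proof}
If $K_{\aleph_0}\mi G$, then every countable graph is a minor of $G$.
So assume that $K_{\aleph_0}\not\mi G$.
The end of $G$ is thick by Halin's theorem, so the results above apply.

Start with the empty state.
In step $i$, apply Lemma~\ref{lem:start} to $\cK_i$, obtaining $K_i\in\cK_i$, a finite part and two new blocks of wires.
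Then carry out the next operation in the programme of each of the $2i$ blocks.
The blocks remain consecutive and keep their internal order throughout.
In the limit, the finite part from step $i$ and the models built by its two blocks together contain a model of $K_i$.
These models are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a finite set and $C$ a component of $G-X$ witnessing that $\omega$ is isolated, chosen such that $C$ has one end.
Among any disjoint $H$-minors at $\omega$, all but at most $|X|$ lie in $C$.
So those in $C$ form a rich set.
Apply Theorem~\ref{thm:seq} in $C$, with every $\cK_i$ equal to this set.
Each resulting model is an infinite connected subgraph of $C$ with an $H$ minor, and thus an $H$-minor at $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hosts}]
For (i), suppose that $G$ contains arbitrarily many but not infinitely many disjoint $H$-minors.
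Then so does one of its components, and we may assume that $G$ is connected.
Exhaust $V(G)$ by finite sets $X_1\subseteq X_2\subseteq\cdots$.
Each $G-X_t$ has finitely many components.
So there are components $C_1\supseteq C_2\supseteq\cdots$ of these graphs that each contain arbitrarily many disjoint $H$-minors.
They define an end $\omega$.
If every $C_t$ contained an $H$-minor that avoids some $C_{t'}$, we would find infinitely many disjoint ones.
Hence, for some $t$, every $H$-minor in $C_t$ meets all $C_{t'}$ and thus contains a ray from $\omega$.
So $\omega$ is thick and therefore isolated, which contradicts Theorem~\ref{thm:main}.

For (ii), we may assume that $H\mi G$, so that $H$ is countable.
List the components of $H$ as $H_1,H_2,\ldots$, each one infinitely often.
Apply Theorem~\ref{thm:seq} with $\cK_i$ the set of $H_i$-minors in $G$.
\end{proof}

\section{Example}\label{sec:example}

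In this section we prove Theorem~\ref{thm:example}.
We use the following characterisation of better-quasi-orders, see~\cite{P}.
Starting from the elements of a quasi-order $Q$ as atoms, repeatedly form non-empty countable sets.
Extend the order recursively as follows.
For a set $a$, put $a\leq b$ if every element of $a$ lies below some element of $b$, or below $b$ itself if $b$ is an atom.
An atom lies below a set if it lies below one of its elements.
Then $Q$ is a better-quasi-order if and only if this extension is a well-quasi-order.
Note that $b'\leq b$ whenever $b'$ lies in the transitive closure of $b$.
For rayless graphs, an encoding similar in purpose to the next one was given by Georgakopoulos~\cite{G}.

\begin{lemma}\label{lem:bad}
If the finite graphs are not better-quasi-ordered, then there are connected locally finite graphs $J_1,J_2,\ldots$, each with finite blocks and countably many ends, such that $J_i\not\mi J_j$ whenever $i<j$.
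\end{lemma}

\begin{proof}
For a finite graph $F$, let $\Gamma(F)$ be its complete join with $K_3$.
This graph is $2$-connected, and $\Gamma(F)\mi\Gamma(F')$ implies $F\mi F'$.
For a set $a$, let $\Gamma(a)$ consist of a ray, its \emph{spine}, and infinitely many copies of $\Gamma(x)$ for every $x\in a$.
Each copy is joined by an edge to its own vertex of the spine, from the first vertex of its own spine if $x$ is a set.
Every ray in $\Gamma(a)$ has a tail in one of its countably many spines.
It suffices to show, by induction on $a$, that $\Gamma(a)\mi\Gamma(b)$ implies $a\leq b$.

If $a$ is an atom, this follows by restricting the model to a block.
If $a$ is a set, then the branch sets of its spine contain a ray that visits them in order.
A tail of this ray lies in the spine of a copy of $\Gamma(b')$, where $b'$ is $b$ or lies in its transitive closure.
All but finitely many of the attached copies in $\Gamma(a)$ are modelled beyond the first vertex of this tail and avoid the tail.
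Each of these lies in a copy of $\Gamma(y)$ with $y\in b'$.
By induction, $a\leq b'\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $J_1,J_2,\ldots$ be as in Lemma~\ref{lem:bad}.
To form an \emph{$i$-strip}, start with the Cartesian product of a path on $4i$ vertices and a ray.
We call the copies of the path \emph{rungs} and those of the ray \emph{rails}.
Extend each edge of the first rail to a $K_5$ by three new vertices, and join one of these by an edge to a new copy of $J_i$.
To \emph{attach} a strip to a vertex means to join that vertex to the first vertex of its first rung.

For every $s\geq1$ take a set of \emph{sites} of \emph{stage} $s$, arranged in pairs, with $m$ pairs of \emph{level} $m$ for each $m\leq s$.
A \emph{conflict} of stage $s$ is a pair $(Y,Y')$ of sites of stages $s$ and $s+1$ with different levels.
Assign distinct positive integers $i(s)\geq s$ to the stages and $i(Y,Y')$ to the conflicts.

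The graph $H$ is obtained from a ray $r_1r_2\ldots$ as follows.
For every $s$, take two $i(s)$-strips, join their first rungs by the order-reversing matching, and attach one of the two strips to $r_s$.
For every conflict $(Y,Y')$ of stage $s$, attach an $i(Y,Y')$-strip to $r_s$.
Let $H_x$ consist of $r_1,\ldots,r_x$ and everything attached to them.

For $G$, start with the grid on $\{0,1,2,\ldots\}^2$.
For each site $Y$ of stage $s$, choose a horizontal path on $w=4i(s)$ vertices in row $h=w+2s+1$.
We place these paths from left to right in the order of their stages, with paired sites consecutive and with at least $10h$ free columns on either side of each.
Delete the edges going up from the path of $Y$, and identify this path with the first rung of a new $i(s)$-strip, which we also call $Y$.
For every conflict $(Y,Y')$, attach a new $i(Y,Y')$-strip to each vertex of the first rungs of $Y$ and $Y'$.
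Finally, for every $x\geq1$, join $(x,0)$ to the vertex $r_x$ of a new copy of $H_x$, which we call a \emph{prefix}.

Both graphs are connected and locally finite.
The graph $G$ has countably many ends, and only that of the grid is thick.
Every infinite block of $G$ arises from a planar graph by extending some edges to copies of $K_5$.

\begin{claim}\label{cl:many}
The graph $G$ contains $m$ disjoint $H$-minors for every $m$.
\end{claim}

\begin{claimproof}
Start $2m$ disjoint paths in row $0$ just before stage $m$.
Let them run to the right in parallel, returning to rows $1,\ldots,2m$ between the sites.
Two neighbouring paths belong to each copy of $H$, one for odd and one for even $s$.
For $s\geq m$, the branch set of $r_s$ is the segment of its path that passes stages $s$ and $s+1$.
The branch set of $r_m$ extends back into a prefix, which supplies $r_1,\ldots,r_{m-1}$ and everything attached to them.

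At a site whose level is not $m$, all paths go up into the strip through the first $2m$ vertices of its first rung.
They make nested turns and come down through the last $2m$ vertices.
The $a$-th pair of level $m$ in stage $s$ is reserved for the $a$-th copy.
We join its two first rungs by nested paths below them.
The path carrying $r_s$ for this copy visits the left neighbour of the first vertex of the first rung and then passes above the pair.
The paths above it do so as well, and those below it pass underneath.

It remains to supply the strip for a conflict $(Y,Y')$ of stage $s\geq m$.
One of $Y,Y'$ has a level other than $m$.
Every branch set of $r_s$ contains its own vertex of the first rung of that site, and a suitable strip is attached there.
\end{claimproof}

Suppose that $G$ contains infinitely many disjoint models of $H$.
No two of them both contain infinitely many vertices of row $0$.
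Otherwise we would find disjoint paths with alternating ends on the outer face of a planar graph.
So we may assume that each model meets only finitely many prefixes.

\begin{claim}\label{cl:strip}
Let $K$ be one of the models.
For all large $s$, it contains the first rung of a site of stage $s$, and it meets the first rung of $Y$ or $Y'$ for every conflict $(Y,Y')$ of stage $s$.
\end{claim}

\begin{claimproof}
Consider an $i$-strip of $H$.
Without its copies of $J_i$ it is infinite and $2$-connected, so its model restricts to an infinite block of $G$.
Each of its copies of $K_5$ is therefore modelled on one of the added copies of $K_5$ in $G$, say in a $j$-strip.
The two vertices on the rail have degree at least $5$, so their branch sets contain the two rail vertices of this $K_5$.
Hence the attached copy of $J_i$ is modelled inside the attached copy of $J_j$, and thus $j\leq i$.

The model $K$ meets only finitely many $j$-strips with $j\leq i$.
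So one such strip $S$ hosts infinitely many of these copies of $K_5$.
Each rung of $S$ is met by only finitely many branch sets, so all but a finite part of the product in our $i$-strip is modelled beyond it.
Consequently, the branch sets of each of the $4i$ rails meet all sufficiently late rungs of $S$.
This gives $j=i$, and these branch sets fill the late rungs of $S$.
For large $i$, the strip $S$ does not lie in a prefix.

In particular, the two $i(s)$-strips of $H$ go to two different sites of stage $s$.
Their rails form $4i(s)$ disjoint double rays, whose branch sets pass through the first rung of either site and hence fill it.
The strip for a conflict $(Y,Y')$ goes to a strip attached to the first rung of $Y$ or $Y'$.
As $K$ is connected and not contained in that strip, it contains the vertex of attachment.
\end{claimproof}

Fix one model $K_0$.
By Claim~\ref{cl:strip} for $K_0$, the following holds for large $s$: if other models contain the first rungs of a site of stage $s$ and of a site of stage $s+1$, then these sites have the same level.
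So the sites given by Claim~\ref{cl:strip} for a second model eventually have a constant level $m$.
It follows that the sites of every further model eventually have level $m$, too.
But each stage has only $2m$ sites of level $m$, a contradiction.
\end{proof}

\section{Trees and edge-disjoint minors}\label{sec:edge}

We close with two short results on neighbouring questions.
Bowler et al.~\cite{U2} proved that countable trees are ubiquitous and left the uncountable case open.
It follows from their theorem on topological minors~\cite{U1}: for any tree $T$, a graph with arbitrarily many disjoint subdivisions of $T$ has infinitely many.

\begin{thm}\label{thm:trees}
Every tree is ubiquitous.
\end{thm}

\begin{proof}
Let $G$ contain arbitrarily many disjoint $T$-minors.
Each of them contains a tree with a $T$ minor.
By a theorem of Nash-Williams~\cite{NW}, trees of arbitrary cardinality are well-quasi-ordered by the topological minor relation.
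So there are finitely many trees $T_1,\ldots,T_r$, each with a $T$ minor, such that every $T$-minor in $G$ contains a subdivision of one of them.
For some $i$, the graph $G$ then contains arbitrarily many disjoint subdivisions of $T_i$, and hence infinitely many.
\end{proof}

Halin's theorem for rays and his theorem for double rays both have edge-disjoint versions, see~\cite{BCP}.
The Ubiquity Conjecture does not.
Our example adds a dominating vertex to that of Carmesin~\cite{C}.

\begin{thm}\label{thm:edge}
There is a connected graph $H$, consisting of a finite graph and a ray, such that some graph contains arbitrarily many but not infinitely many edge-disjoint $H$-minors.
\end{thm}

\begin{proof}
Let $H$ consist of $K_6$ and $K_{4,4}$, joined by two independent edges, and a ray attached to an end of one of these edges.
For $G$, take the hexagonal half-grid and subdivide every edge twice.
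For each edge on the left half of its boundary, take a new $K_6$ and join two of its vertices by a matching to the two subdividing vertices.
Do the same on the right half with two adjacent vertices of a new $K_{4,4}$.
We call these new graphs \emph{gadgets}.
Finally, join a new vertex $z$ to all other subdividing vertices.

We can link $n$ left gadgets to $n$ right gadgets by $2n$ nested disjoint paths, and then choose $n$ disjoint rays beyond these paths.
Joining each pair of paths to its own ray through $z$ gives $n$ edge-disjoint $H$-minors.

Suppose that there are infinitely many.
Without its gadgets, $G-z$ is planar.
Both $K_6$ and $K_{4,4}$ remain non-planar after deleting any vertex, and neither is a minor of the other.
So the $K_6$ of each model is modelled on a left gadget and its $K_{4,4}$ on a right gadget.
The model contains two disjoint paths between these gadgets.
One of them, its \emph{arch}, avoids $z$.
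Moreover, each model contains a ray in $G-z$, and we fix one such ray $R$.

Contract every gadget to a vertex.
Then $G-z$ becomes a plane graph of maximum degree $3$, in which the arches and $R$ join their vertices by paths as before, and each arch runs from the left to the right boundary.
All but finitely many arches separate the first vertices of $R$ from the end, and so meet $R$ in an inner vertex of $R$.
This vertex is either an inner vertex of the arch or a contracted gadget, which has degree $2$.
In both cases the arch shares an edge with $R$, a contradiction.
\end{proof}

\end{document}
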